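\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage[shortlabels]{enumitem}
\setlist*[enumerate]{label=\alph*), ref=\alph*, wide, labelwidth=!}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\DL{\mathcal D_{\mathcal L}}
\def\eps{\varepsilon}

\begin{document}

\title[Necessary and sufficient conditions in the contraction principle]{Necessary and sufficient conditions in the contraction principle for trajectories of random walks and in Cram\'er's theorem}
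\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.\ Vysotsky proved a contraction principle for trajectories of random walks in $\R^d$ whose increments have a finite exponential moment. We replace this assumption by a necessary and sufficient one, both for the Skorokhod metrics and for the uniform metric. The same conditions characterize the ``metric'' large deviations principle (LDP) of Borovkov and Mogulskii. They hold for every random walk on the line, and we find the optimal moment assumptions implying them in each dimension. We also determine when the trajectories satisfy the standard LDP. Lastly, we obtain a criterion for the metric LDP for kernel-weighted sums, and a criterion for the classical Cram\'er theorem in the plane, where it can fail.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_n=X_1+\ldots+X_n$ be a random walk with i.i.d.\ increments in $\R^d$. If the Laplace transform of $X_1$ is finite everywhere, the scaled trajectories of the walk satisfy a large deviations principle (LDP) in the uniform metric, by a theorem of Mogulskii~\cite{M76}. Under the \emph{Cram\'er moment assumption}, which requires finiteness only near zero, Borovkov and Mogulskii~\cite{BM10, BM} obtained a weaker \emph{metric} LDP in Skorokhod-type metrics. Vysotsky~\cite[Theorem~3.3]{V} turned this result into a \emph{contraction principle}: the images of the trajectories under a uniformly continuous mapping to a complete metric space satisfy a standard LDP. He also proved an LDP for kernel-weighted sums~\cite[Theorem~6.1]{V}; a more general one is due to Najim~\cite{Najim}.

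These results need the Cram\'er assumption, as do the versions of the metric LDP for L\'evy processes and for the half-line~\cite{KLM, M17}. The results known to us that avoid it are local~\cite{BB, BM, KB}, or concern convex sets~\cite{BMCheb}, or treat special tails at slower speeds~\cite{Bazhba, GRR, SuRhee}. The purpose of this paper is to find exactly which random walks obey the contraction principle.

Our main result (Theorem~\ref{thm: main}) states that for the Skorokhod metrics this happens if and only if, for every bounded set $U\subset\R^d$,
\begin{equation} \label{eq: intro}
\sup_{u\in U}\E e^{u\cdot X_1}<\infty \quad\text{implies}\quad \E\sup_{u\in U}e^{\theta u\cdot X_1}<\infty \ \text{ for all } \theta\in(0,1).
\end{equation}
The same condition is necessary and sufficient for the metric LDP of Borovkov and Mogulskii. The theorem also gives a similar criterion for the \emph{uniform} metric. This admits more mappings than~\cite{V}, and to our knowledge it is new even under the Cram\'er assumption.

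Both criteria are met by \emph{every} random walk if $d=1$, and by all walks with finite moments of every order if $d\ge2$. In the plane, \eqref{eq: intro} needs only logarithmic moments of every order. None of these tail assumptions can be relaxed (Theorem~\ref{thm: moments}).

The question behind~\cite{V} was whether the metric LDP can be made standard. We answer it for the original topologies (Theorem~\ref{thm: standard}). For a non-degenerate walk, the standard LDP holds in the Skorokhod topologies if and only if the domain of the Laplace transform is $\{0\}$, or $\R^d$, or (up to its boundary) a half-space with zero in the interior.

Finally, we prove that~\eqref{eq: intro} is necessary and sufficient for the metric LDP for \emph{kernel-weighted sums} with a continuous kernel of constant sign, and that kernels changing sign need no assumption (Theorem~\ref{thm: weighted}). For $d=1$ this removes all the moment assumptions from the LDPs for such sums in~\cite{KS, Najim, V}. For $d=2$ we show that~\eqref{eq: intro} is necessary and sufficient for the \emph{standard} Cram\'er theorem (Theorem~\ref{thm: plane}). The upper bound in that theorem was known to fail for some open sets in $\R^2$ (Slaby~\cite{Slaby}) and for some closed sets in $\R^3$ (Dinwoodie~\cite{Din}). The abstract of~\cite{M13} announces that it holds in $\R^2$ without any assumptions. We have not seen the full text of~\cite{M13}, but in this generality the claim is refuted by Example~\ref{ex: plane}, which can be checked independently of the rest of the paper. We do not have a criterion for the standard, as opposed to the metric, Cram\'er theorem when $d\ge3$.

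\medskip

Section~\ref{sec: prelim} contains the definitions and the local LDP. The contraction principle is proved in Section~\ref{sec: contraction}, and its conditions are compared with moment assumptions in Section~\ref{sec: moments}. Section~\ref{sec: standard} deals with standard LDPs for the trajectories, and Section~\ref{sec: weighted} with Cram\'er's theorem.

\section{Metric and local LDPs for trajectories of random walks} \label{sec: prelim}

We mostly keep the notation and terminology of~\cite{V}. All LDPs have speed $n$.

\subsection{General metric LDPs} \label{sec: general}
A \emph{rate function} on a metric space $(\mathcal X,\ell)$ is a lower semi-continuous function $\mathcal I:\mathcal X\to[0,\infty]$ such that $\mathcal I\not\equiv\infty$. It is \emph{tight} if its sub-level sets are compact. Random elements $(\zeta_n)$ of $\mathcal X$ satisfy the \emph{metric LDP} if for every Borel set $B$,
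\[
-\inf_{\intr B}\mathcal I\le\liminf_{n\to\infty}\frac1n\log\P(\zeta_n\in B)\le\limsup_{n\to\infty}\frac1n\log\P(\zeta_n\in B)\le-\lim_{\eps\to0+}\inf_{B^\eps}\mathcal I,
\]
where $B^\eps$ is the open $\eps$-neighbourhood of $B$. In the \emph{standard} LDP the last term is $-\inf_{\cl B}\mathcal I$. The metric upper bound is clearly equivalent to the bound in the form of Freidlin and Wentzell~\cite{FW}:
\begin{equation} \label{eq: FW general}
\limsup_{n\to\infty}\frac1n\log\P\big(\ell(\zeta_n,\{\mathcal I\le a\})\ge\eps\big)\le-a,\qquad a,\eps>0.
\end{equation}
Hence a metric LDP is standard if each sub-level set is at a positive distance from every closed set disjoint from it. This is so if $\mathcal I$ is tight, and also if $\mathcal X=\R$ and the sub-level sets are intervals.

For a function $J$, we write $\cl J$ for its greatest lower semi-continuous minorant. The functions $J$ and $\cl J$ have equal infima over every open set.

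\subsection{Spaces of trajectories}
Let $D[0,1]$ be the set of c\`adl\`ag functions $h:[0,1]\to\R^d$. Its subsets $BV[0,1]$, $C_0[0,1]$ and $\mathcal P$ consist, respectively, of the functions of bounded variation, the continuous functions vanishing at $0$, and the piecewise linear functions in $C_0[0,1]$, which we call \emph{polygons}. Put
\[
\Gamma'h:=\{(t,x): 0\le t\le1,\ x\in[h(t-),h(t)]\},\quad\text{where } h(0-):=0.
\]
The distance $\rho_2'(g,h)$ is the Hausdorff distance between $\Gamma'g$ and $\Gamma'h$. The distance $\rho_1'(g,h)$ is the infimum of the uniform distances between continuous bijective parametrizations of these curves by $[0,1]$ that start at $(0,0)$. We have $\rho_2'(g,h)\le\rho_1'(g,h)\le\|g-h\|_\infty$; see~\cite[Section~2.2]{V} and~\cite[Chapter~12]{Whitt}. From now on, $(\mathcal X,\ell)$ stands for any of the three spaces
\begin{equation} \label{eq: spaces}
(D[0,1],\rho_1'),\qquad (D[0,1],\rho_2'),\qquad (C_0[0,1],\|\cdot\|_\infty).
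\end{equation}

Let $Z_n$ be the polygon with the vertices $(k/n,S_k/n)$, $0\le k\le n$, and put $\bar Z_n:=S_{[n\,\cdot]}/n$. Then $\rho_1'(Z_n,\bar Z_n)\le1/n$.

\subsection{The rate function}
Put $\mathcal L(u):=\E e^{u\cdot X_1}$, $K:=\log\mathcal L$, $\DL:=\{K<\infty\}$ and $I:=K^*$, where $^*$ denotes the Legendre--Fenchel transform. Note that $\inf I=-K(0)=0$.

For a finite set $\mathbf t\subset(0,1]$, let $h^{\mathbf t}$ be the polygon with the vertices $(0,0)$ and $(t,h(t))$, $t\in\mathbf t\cup\{1\}$. The functional of Borovkov and Mogulskii is
\[
I_D(h):=\sup_{\mathbf t}\int_0^1I\big((h^{\mathbf t})'(s)\big)ds,\qquad h\in D[0,1].
\]
It is convex, and $I_D(h)=\int_0^1I(h')ds$ for polygons by Jensen's inequality. For $a>0$, consider the non-empty sets
\[
\Phi_a:=\{h\in\mathcal X: I_D(h)\le a\},\qquad \mathcal P_a:=\Phi_a\cap\mathcal P.
\]
The set $\mathcal P_a$ is dense in $\Phi_a$, because $I_D(h^{\mathbf t})\le I_D(h)$ and
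\begin{equation} \label{eq: density}
\inf_{\mathbf t}\ell(h^{\mathbf t},h)=0,\qquad h\in\mathcal X.
\end{equation}
This equality is obvious in $C_0[0,1]$. In $D[0,1]$, take a step function $g$ with $\|g-h\|_\infty\le\eps$, and let $\mathbf t$ consist of a small $\delta$ and the points $\tau-\delta$, $\tau$ for all jump times $\tau$ of $g$. Then $\|g^{\mathbf t}-h^{\mathbf t}\|_\infty\le\eps$ and $\rho_1'(g^{\mathbf t},g)\le\delta$.

We will need three facts from convex analysis. Let $E:\R^d\to(-\infty,\infty]$ be convex and lower semi-continuous, with $E(0)=0$. First, for $r>0$,
\begin{equation} \label{eq: infconv}
\max_{|u|\le r}\big(u\cdot x-E(u)\big)=\min_{y\in\R^d}\big(E^*(y)+r|x-y|\big).
\end{equation}
Second, if finite convex functions $E^M$ increase to $E$ as $M\to\infty$, then
\begin{equation} \label{eq: truncation}
E^*=\cl\inf_M(E^M)^*.
\end{equation}
In both cases the two sides are lower semi-continuous proper convex functions with the same transform, so they are equal by~\cite[Theorem~12.2]{Rock}. Third, let $A_1,\ldots,A_m$ be disjoint bounded Borel sets with $p_i:=\P(X_1\in A_i)>0$, and put $b_i:=\E(X_1\,|\,X_1\in A_i)$. For any probability vector $(w_i)$, Jensen's inequality gives $K(u)\ge\log\sum p_ie^{u\cdot b_i}\ge\sum w_i(u\cdot b_i+\log(p_i/w_i))$. Therefore
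\begin{equation} \label{eq: barycentre}
I\Big(\sum_{i=1}^m w_ib_i\Big)\le\sum_{i=1}^m w_i\log\frac{w_i}{p_i}.
\end{equation}

\subsection{The local LDP}
Statements of the following kind go back to~\cite{BM}. We include a proof to make it clear that no moment assumption is involved.

\begin{lemma} \label{lem: local}
For any random vector $X_1$, any $h\in\mathcal X$ and any $\eps>0$,
\[
\lim_{\delta\to0+}\limsup_{n\to\infty}\frac1n\log\P(\ell(Z_n,h)<\delta)\le-I_D(h)\le\liminf_{n\to\infty}\frac1n\log\P(\ell(Z_n,h)<\eps).
\]
Consequently, $I_D$ is lower semi-continuous, and it is the only possible rate function in a metric or a standard LDP for $(Z_n)$ in $(\mathcal X,\ell)$. For $\ell=\rho_i'$ the same is true for $(\bar Z_n)$.
\end{lemma}

\begin{proof}
By~\eqref{eq: density}, it suffices to prove the second inequality for polygons and the uniform metric. Put $K^M(u):=\log\E(e^{u\cdot X_1};|X_1|\le M)$. For bounded increments, $(Z_n)$ satisfies the standard LDP in the uniform metric, with the rate function equal to $\int_0^1 I(g')ds$ at polygons $g$; see~\cite{M76} or~\cite[Section~5.1]{DZ}. Applying this conditionally on $\max_{k\le n}|X_k|\le M$, we get
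\[
\liminf_{n\to\infty}\frac1n\log\P(\|Z_n-h\|_\infty<\eps)\ge-\int_0^1(K^M)^*(g'(s))ds
\]
for every polygon $g$ with $\|g-h\|_\infty<\eps$. It remains to apply~\eqref{eq: truncation} at each slope of $h$.

It suffices to prove the first inequality for $\ell=\rho_2'$. Fix $0=t_0<\ldots<t_m=1$ and $u_1,\ldots,u_m\in\DL$. Put $x_0:=0$ and $x_j:=h(t_j)$ for $j\ge1$. If $\rho_2'(Z_n,h)<\delta$, there are points $(s_j,Z_n(s_j))$ within $\delta$ of $(t_j,x_j)$, with $s_0=0$. Then
\[
\sum_{j=1}^mu_j\cdot(Z_n(s_j)-Z_n(s_{j-1}))\ge\sum_{j=1}^mu_j\cdot(x_j-x_{j-1})-O(\delta).
\]
Since $Z_n$ is affine between multiples of $1/n$, we can move each $s_j$ to an adjacent multiple without decreasing the l.h.s. For small $\delta$ and large $n$, the $s_j$ remain increasing. A union bound over their at most $n^m$ values and Markov's inequality show that the upper limit is at most
\[
-\sum_{j=1}^m\big(u_j\cdot(x_j-x_{j-1})-(t_j-t_{j-1})K(u_j)\big)+O(\delta).
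\]
Now let $\delta\to0$ and optimize over $u_j$ and $t_j$.

If $h_k\to h$, then every ball around $h$ contains a ball around $h_k$ for all large $k$. So the two inequalities give $I_D(h)\le\liminf I_D(h_k)$. Lastly, the rate function of any metric LDP satisfies the same two inequalities, and they determine it uniquely.
\end{proof}

\section{Contraction principle for trajectories of random walks} \label{sec: contraction}

For $r>0$ and $x\in\R^d$, put
\[
\mathcal D_r:=\{u:|u|\le r,\ K(u)\le r\},\quad G_r(x):=\max_{u\in\mathcal D_r}u\cdot x,\quad I_r(x):=\max_{|u|\le r}\big(u\cdot x-K(u)\big).
\]
The functions $G_r$ and $I_r$ are non-negative and $r$-Lipschitz, $G_r$ is sublinear, and $G_r-r\le I_r\le I$. Our conditions for the Skorokhod metrics and for the uniform metric are, respectively,
\begin{align}
\E e^{\theta G_r(X_1)}&<\infty\quad\text{for all } r>0 \text{ and } \theta\in(0,1), \tag{S} \label{S}\\
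\E e^{\theta I_r(X_1)}&<\infty\quad\text{for all } r>0 \text{ and } \theta\in(0,1). \tag{U} \label{U}
\end{align}
Thus \eqref{S} is a restatement of~\eqref{eq: intro}, and \eqref{U} implies~\eqref{S}.

The role of the total variation will be played by
\[
V(h):=\sup_{\mathbf t}\int_0^1G_1\big((h^{\mathbf t})'(s)\big)ds,\qquad\text{which satisfies } V\le I_D+1.
\]
We call a mapping $F$ from $\mathcal X\cap BV[0,1]$ to a metric space $\mathcal Y$ \emph{admissible} if its restriction to $\{V\le R\}$ is uniformly continuous in $\ell$ for every $R>0$. For such $F$, put
\[
\tilde{\mathcal J}(y):=\inf_{h\in F^{-1}(y)}I_D(h),\qquad \mathcal J:=\cl\tilde{\mathcal J}.
\]
Note that $F(Z_n)$ is measurable, being a continuous function of $X_1,\ldots,X_n$.

\begin{theorem} \label{thm: main}
Let $X_1$ be any random vector in $\R^d$ and let $(\mathcal X,\ell)$ be any of the spaces~\eqref{eq: spaces}. The following are equivalent.
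\begin{enumerate}
\item \label{a} $X_1$ satisfies \eqref{S} if $\ell\in\{\rho_1',\rho_2'\}$, and \eqref{U} if $\ell$ is the uniform metric.
\item \label{b} $(Z_n)$ satisfies a metric LDP in $(\mathcal X,\ell)$, necessarily with the rate function $I_D$.
\item \label{c} For every metric space $\mathcal Y$ and every admissible $F$, the sequence $(F(Z_n))$ satisfies the metric LDP in $\mathcal Y$ with the rate function $\mathcal J$.
\item \label{d} For every real-valued Lipschitz $F$, the sequence $(F(Z_n))$ satisfies the standard LDP with the rate function $\mathcal J$.
\end{enumerate}

Moreover, the LDP in~\ref{c}) is standard if $\mathcal Y=\R$. If $0\in\intr\DL$, it is standard with tight $\mathcal J$ when $\mathcal Y=\R^m$, and also when $\mathcal Y$ is complete and $\ell=\rho_i'$. For $\ell=\rho_i'$, all the statements remain true with $\bar Z_n$ in place of $Z_n$.
\end{theorem}

\begin{remark}
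We compare this with the results of~\cite{V}.
\begin{enumerate}
\item If $0\in\intr\DL$, then \eqref{S} and \eqref{U} hold by Theorem~\ref{thm: moments} below. Also, $\mathcal D_1$ contains a ball around $0$, so $c\Var\le V\le\Var$ for some $c>0$. Hence Theorem~3.3 of~\cite{V} is contained in the case where $0\in\intr\DL$, $\ell=\rho_1'$ and $\mathcal Y$ is complete. The uniform metric adds functionals such as $\max_{t\le1/2}|h(t+1/2)-h(t)|$.

\item We do not use the abstract contraction principle~\cite[Theorem~3.1]{V}, because uniform continuity on the sub-level sets alone is not sufficient there. Indeed, on the space $\{1/k:k\in\N\}$ let $\P(\zeta_n=\frac1{2n+1})=\frac12$ and $\P(\zeta_n=\frac1{2k})=2^{-k-1}$ for $k\in\N$. The metric LDP holds with $\mathcal I(1/k)=0$ for even $k$ and $\mathcal I(1/k)=\infty$ for odd $k$. The indicator of $\{\mathcal I=\infty\}$ is continuous and vanishes on the sub-level sets, yet it equals $1$ at $\zeta_n$ with probability~$\frac12$. The sets $\{V\le R\}$ avoid this problem since they contain $Z_n$ with overwhelming probability.
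\end{enumerate}
\end{remark}

In our setting the sets $\Phi_a$ need not be totally bounded, so the upper bound cannot be obtained from the local one by covering. Instead, we construct a cheap polygon near $Z_n$ directly.

\begin{prop} \label{prop: upper}
Under the condition in Theorem~\ref{thm: main}.\ref{a},
\begin{equation} \label{eq: FW}
\limsup_{n\to\infty}\frac1n\log\P\big(\ell(Z_n,\mathcal P_a)\ge\eps\big)\le-a,\qquad a,\eps>0.
\end{equation}
\end{prop}

The bounded increments are averaged over blocks, and the cost of the result is estimated by the classical method of types~\cite[Section~2.1]{DZ}. This is done in the following lemma. The large increments are then treated one by one.

\begin{lemma} \label{lem: blocks}
Let $\phi:\R^d\to[0,\infty)$ be a Borel function with $\E e^{\theta\phi(X_1)}<\infty$, where $\theta\in(0,1)$, and let $\delta>0$. There is a constant $C$ with the following property. For each $n$, there are a set $\Lambda\subset\{1,\ldots,n\}$ and vectors $(Y_k)_{k\notin\Lambda}$, which are measurable functions of $X_1,\ldots,X_n$, such that
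\[
\max_{j\le n}\Big|\sum_{k\le j,\,k\notin\Lambda}(Y_k-X_k)\Big|\le\delta n+C\quad\text{a.s.},
\]
and the random variable $T:=\sum_{k\notin\Lambda}I(Y_k)+\sum_{k\in\Lambda}\phi(X_k)$ satisfies $\E e^{\theta T}\le Ce^{\delta n}$.
\end{lemma}

\begin{proof}
Choose $M$ such that $\P(|X_1|\le M)>0$ and $q:=\E(e^{\theta\phi(X_1)};|X_1|>M)\le\delta/2$. Put $\Lambda:=\{k:|X_k|>M\}$. Partition the ball $\{|x|\le M\}$ into finitely many Borel sets of diameter at most $\delta$. Let $A_1,\ldots,A_m$ be those of positive probability, and define $p_i$ and $b_i$ as in~\eqref{eq: barycentre}. Choose $L\in\N$ with $m\log(L+1)\le\delta L/2$, and split $\{1,\ldots,n\}$ into $\lceil n/L\rceil$ consecutive blocks of length at most $L$.

Suppose that a block contains $N\ge1$ indices outside $\Lambda$, and $X_k\in A_i$ for $N_i$ of them. For each of these $N$ indices put $Y_k:=\sum_iN_ib_i/N$. The sum of $Y_k-X_k$ over them has norm at most $\delta N$, and any partial sum has norm at most $2ML$. This gives the first claim.

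By~\eqref{eq: barycentre} and $I\ge0$, these indices contribute at most $\prod_i(N_i/(Np_i))^{N_i}$ to the product $e^{\theta T}$. For a fixed set of $N$ indices, the integral of this quantity over the event that none of them is in $\Lambda$ equals
\[
\sum_{N_1+\ldots+N_m=N}\frac{N!}{N_1!\cdots N_m!}\prod_{i=1}^m\Big(\frac{N_i}{N}\Big)^{N_i}\le(L+1)^m,
\]
because each term is a multinomial probability. By independence, summing over the possible values $\Lambda_0$ of $\Lambda$, we get
\[
\E e^{\theta T}\le\sum_{\Lambda_0}q^{\#\Lambda_0}(L+1)^{m\lceil n/L\rceil}=(1+q)^n(L+1)^{m\lceil n/L\rceil}\le(L+1)^me^{\delta n}. \qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop: upper}.}]
Fix $a,\eps>0$. Let $\delta\in(0,1/4)$ be small, and put $\theta:=1-\delta$ and $R:=a/\delta$.

\emph{The uniform metric.} By~\eqref{U}, Lemma~\ref{lem: blocks} applies with $\phi=I_R$. For $k\in\Lambda$, use~\eqref{eq: infconv} to choose $Y_k$ such that $I(Y_k)+R|X_k-Y_k|=I_R(X_k)$. Let $g$ be the polygon with the slope $Y_k$ on $[\frac{k-1}n,\frac kn]$. On the event $\{T\le an\}$ we have $I_D(g)\le a$ and
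\[
\|g-Z_n\|_\infty\le\delta+C/n+T/(nR)\le2\delta+C/n.
\]
Since $\P(T>an)\le Ce^{(\delta-\theta a)n}$, we obtain~\eqref{eq: FW} by letting $\delta\to0$.

\emph{The Skorokhod metrics.} It suffices to consider $\rho_1'$. We will make the large increments cheaper by giving them more time, and take this time from a few discarded small increments.

Put $c:=\max_{|u|\le R}(-K(u))\in[0,\infty)$, $r:=\max(R,c/\delta)$ and $\sigma(x):=1+G_r(x)/r$. We claim that
\begin{equation} \label{eq: slow}
\max_{|u|\le R}\big(u\cdot x-\sigma(x)K(u)\big)\le\phi(x):=(1+\delta)G_r(x)+c.
\end{equation}
Indeed, if $K(u)\le r$, then $u\in\mathcal D_r$, and the expression is at most $G_r(x)+c\sigma(x)\le\phi(x)$. If $r<K(u)<\infty$, then $ru/K(u)\in\mathcal D_r$ by convexity, hence $u\cdot x\le G_r(x)K(u)/r\le\sigma(x)K(u)$. This proves~\eqref{eq: slow}. Since $\theta(1+\delta)<1$, we have $\E e^{\theta\phi(X_1)}<\infty$ by~\eqref{S}.

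Independently of $\delta$, fix $b\in(0,a)$, a vector $v_0$ with $I(v_0)<\infty$, and $M_0$ such that $2\,\P(|X_1|>M_0)^{1/2}\le e^{-a}$. With probability at least $1-e^{-an}$, at least half of $X_1,\ldots,X_n$ have norm at most $M_0$. Put $j:=[\delta n]+1$. For each $j$-element set $\Delta\subset\{1,\ldots,n\}$, apply Lemma~\ref{lem: blocks} to the sequence $(X_k)_{k\le n,\,k\notin\Delta}$. For large $n$, outside an event of probability at most
\begin{equation} \label{eq: exceptional}
e^{-an}+\binom njCe^{(\delta-\theta b)n},
\end{equation}
there is a set $\Delta$ such that $|X_k|\le M_0$ for $k\in\Delta$ and the corresponding $T$ is at most $bn$. Fix such a $\Delta$, together with its $\Lambda$ and $(Y_k)$. We define durations $s_k$ and slopes $Y_k$ for all $k\le n$.

For $k\notin\Lambda\cup\Delta$, put $s_k:=1$. For $k\in\Lambda$, put $s_k:=\sigma(X_k)$. By~\eqref{eq: infconv} at $x=X_k/s_k$ and~\eqref{eq: slow}, we can choose $Y_k$ such that
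\[
s_kI(Y_k)+R|X_k-s_kY_k|\le\phi(X_k).
\]
The extra time $\tau:=\sum_{k\in\Lambda}(s_k-1)$ satisfies $\tau\le T/r\le\delta n<j$. For $k\in\Delta$, put $s_k:=1-\tau/j\in(0,1]$ and $Y_k:=v_0$. Then $s_1+\ldots+s_n=n$.

Let $g$ be the polygon with the vertices $\frac1n\sum_{k\le m}(s_k,s_kY_k)$, $0\le m\le n$. We have $I_D(g)\le b+(j/n)I(v_0)$. The $m$-th vertices of $g$ and $Z_n$ differ by at most $\delta$ in time, and by at most
\[
\delta+C/n+T/(nR)+(j/n)(M_0+|v_0|)
\]
in space, where $T/(nR)\le\delta$. Parametrizing the corresponding edges linearly, we see that $\rho_1'(g,Z_n)$ does not exceed the largest distance between corresponding vertices. Thus $g\in\mathcal P_a$ and $\rho_1'(g,Z_n)<\eps$ if $\delta$ is small and $n$ is large. The exponential rate of~\eqref{eq: exceptional} tends to $-b$ as $\delta\to0$. Letting $b\to a$ completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: main}.}]
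Since $\mathcal P_a$ is dense in $\Phi_a$, Lemma~\ref{lem: local} and~\eqref{eq: FW general} show that \ref{b}) is equivalent to~\eqref{eq: FW}. Hence \ref{a})$\,\Rightarrow\,$\ref{b}) by Proposition~\ref{prop: upper}.

\ref{b})$\,\Rightarrow\,$\ref{a}). If $\|Z_n-g\|_\infty<\eps$ for some $g\in\mathcal P_1$, then $y:=ng(1/n)$ satisfies $|X_1-y|<n\eps$, and $I(y)\le n$ by Jensen's inequality. Hence $I_r(X_1)\le n(1+r\eps)$. For the uniform metric, \eqref{eq: FW} therefore gives
\[
\P\big(I_r(X_1)>n(1+r\eps)\big)\le e^{-n+o(n)},
\]
and~\eqref{U} follows because $\eps$ is arbitrary. Next, every $g\in\mathcal P_a$ satisfies $G_r(g(t))\le\int_0^t(I(g')+r)ds\le a+r$. If $\rho_2'(Z_n,g)<1$, then $X_1/n$ is within distance $1$ of some $g(t)$. For $\ell=\rho_i'$, \eqref{eq: FW} therefore gives
\[
\P\big(G_r(X_1)>n(a+2r)\big)\le e^{-an+o(n)}.
\]
So $\E e^{\theta G_r(X_1)}<\infty$ for $\theta<a/(a+2r)$, and~\eqref{S} follows by letting $a\to\infty$.

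\ref{a})$\,\Rightarrow\,$\ref{c}). By sublinearity, $V(Z_n)$ and $V(\bar Z_n)$ do not exceed $\frac1n\sum_{k\le n}G_1(X_k)$. By~\eqref{S} and Markov's inequality, for every $a>0$ there is an $R\ge a+1$ such that $\P(V(Z_n)>R)\le e^{-an}$ for all $n$. Note that $\Phi_a\subset\{V\le R\}$.

Let $A\subset\mathcal Y$ be open, $F(h)\in A$, and $I_D(h)<a<\infty$. For some $\delta>0$ we have $\P(F(Z_n)\in A)\ge\P(\ell(Z_n,h)<\delta)-e^{-an}$. So the lower bound follows from Lemma~\ref{lem: local}.

Now let $A$ be a Borel set with $\inf_{A^\eps}\mathcal J>a>0$. Then $F(\mathcal P_a)\cap A^\eps=\varnothing$. By uniform continuity of $F$ on $\{V\le R\}$, there is a $\delta>0$ such that $\P(F(Z_n)\in A)\le\P(\ell(Z_n,\mathcal P_a)\ge\delta)+e^{-an}$. So the upper bound follows from~\eqref{eq: FW}.

To see when this LDP is standard, we use Section~\ref{sec: general} and the identity
\[
\{\mathcal J\le a\}=\bigcap_{b>a}\cl F(\Phi_b\cap BV[0,1]).
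\]
The set $\Phi_b\cap BV[0,1]$ is convex, hence connected in the uniform metric and in $\ell$. For $\mathcal Y=\R$ the sub-level sets of $\mathcal J$ are thus intervals, and the LDP is standard. In particular, \ref{c})$\,\Rightarrow\,$\ref{d}). If $0\in\intr\DL$, then $\Phi_b$ is convex and bounded in the uniform norm, so its uniformly continuous image is bounded. Under the same assumption $\Phi_b$ is totally bounded in $\rho_i'$ (see~\cite{BM} and~\cite[Section~2.3]{V}), hence so is its image when $\ell=\rho_i'$. This gives tightness of $\mathcal J$ in both stated cases.

\ref{d})$\,\Rightarrow\,$\ref{b}). For $F(h):=\ell(h,\Phi_a)$ we have $\mathcal J\ge a$ on $(0,\infty)$. The upper bound for the set $[\eps,\infty)$ then gives~\eqref{eq: FW}.

For $\ell=\rho_i'$, replacing $Z_n$ by $\bar Z_n$ does not affect~\eqref{eq: FW}, so the same proof applies to $\bar Z_n$.
\end{proof}

\section{Optimal moment assumptions} \label{sec: moments}

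The next result determines which bounds on the tail of $|X_1|$ imply our conditions.

\begin{theorem} \label{thm: moments}
Condition~\eqref{U}, and hence~\eqref{S}, holds if $d=1$, or if the coordinates of $X_1$ are independent, or if $\E|X_1|^p<\infty$ for all $p>0$. For $d=2$, condition~\eqref{S} holds if $\E\log^p(1+|X_1|)<\infty$ for all $p>0$.

Conversely, let $\xi\ge0$ be a random variable. If $\E\xi^p=\infty$ for some $p>0$, then there are a random vector in $\R^2$ violating~\eqref{U} and a random vector in $\R^3$ violating~\eqref{S}, whose norms are stochastically dominated by $\xi$. If $\E\log^p(1+\xi)=\infty$ for some $p>0$, then there is such a vector in $\R^2$ violating~\eqref{S}.
\end{theorem}

The counterexamples extend to higher dimensions by adding zero coordinates.

\begin{proof}
\emph{Dimension one.} For $t\ge0$, the set $\{I>t\}$ is the union of the open half-lines $\{x:ux-K(u)>t\}$. Each has probability at most $e^{-t}$, and they form two nested families. Hence $\P(I(X_1)>t)\le2e^{-t}$, and $\E e^{\theta I(X_1)}<\infty$ for $\theta<1$. This extends to independent coordinates, for which $I$ is the sum of the one-dimensional rate functions. Since $I_r\le I$, we get~\eqref{U}.

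\emph{Finite moments.} Put $p_z:=\P(X_1\in z+[0,1)^d)$ for $z\in\Z^d$. By~\eqref{eq: barycentre} with $m=1$, we have $I_r\le-\log p_z+r\sqrt d$ on this cube. So $\E e^{\theta I_r(X_1)}\le e^{r\sqrt d}\sum_zp_z^{1-\theta}$. The series converges because $p_z$ decays faster than any power of $|z|$.

\emph{Logarithmic moments.} Let $d=2$ and let $\|\cdot\|$ be the maximum norm. We claim that
\begin{equation} \label{eq: shell}
\P\big(G_r(X_1)>t,\ \theta s<\|X_1\|\le s\big)\le8e^{r-\theta t},\qquad s,t>0,\ \theta\in(0,1).
\end{equation}
Work on the event $\{\theta s<\|X_1\|\le s\}$ and put $X':=sX_1/\|X_1\|$. If $G_r(X_1)>t$, then $u\cdot X'>t$ for some $u\in\mathcal D_r$. For a fixed $u\in\mathcal D_r$, this inequality implies $u\cdot X_1>\theta t$, which has probability at most $e^{r-\theta t}$. On each side of the square $\{\|x\|=s\}$, the non-empty sets $\{x:u\cdot x>t\}$ are relatively open intervals containing an end of the side. They form eight nested families in total, and~\eqref{eq: shell} follows.

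Let $0<\eta<\theta$. For large $t$, the inequality $G_r(X_1)>t$ implies $\|X_1\|>1$. The set $\{1<\|x\|\le\exp(e^{\eta t})\}$ is covered by $O(e^{\eta t})$ shells of the form appearing in~\eqref{eq: shell}. By the assumption, $\P(\log\|X_1\|>e^{\eta t})=O(e^{-t})$. Hence $\P(G_r(X_1)>t)=O(e^{-(\theta-\eta)t})$, which gives~\eqref{S}.

\emph{Counterexamples.} Let $\zeta\ge0$ be a random variable with an infinite moment. Then there are $p>0$ and integers $N_j$ such that $N_1\ge2$, $N_{j+1}\ge2N_j$ and $\P(\zeta\ge2N_j)\ge N_j^{-p}$. Put $q:=p+2$. Let $\P(Y=k):=k^{-q}$ for the integers $k\in\bigcup_j(N_j,2N_j]$, and let $Y=0$ otherwise. This is a distribution, and it is stochastically dominated by that of $\zeta$, because
\[
\P(Y>N_j)\le\sum_{i\ge j}N_i^{-p-1}\le N_j^{-p}\le\P(\zeta\ge2N_j).
\]
Also, $\E Y^{q-1}=\infty$. We will take $X_1=x_Y$ for a sequence of points with $x_0=0$. To violate \eqref{U} or \eqref{S} with $\theta=1-1/q$, it suffices to bound $I_r(x_k)$ or $G_r(x_k)$, respectively, from below by $q\log k-O(1)$.

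First, let $x_k:=(k^3,k^6)$ and $\zeta:=(\xi/2)^{1/6}$; note that $|x_k|\le2k^6$. For $u_k:=(2,-k^{-3})$ we have $u_k\cdot x_l=k^3-(l^3-k^3)^2/k^3$, which is at most $k^3-k$ for $l\ne k$. Hence $I_3(x_k)\ge u_k\cdot x_k-K(u_k)\ge-\log(k^{-q}+e^{-k})$.

Second, let $x_k:=(k^3,k^4,k^5)$ and $\zeta:=(\xi/2)^{1/5}$. For $u_k:=qk^{-3}\log k\,(1-k^2,2k,-1)$ we have $u_k\cdot x_l=q\log k\,(l/k)^3(1-(l-k)^2)$, which is non-positive for $l\ne k$. Thus $\mathcal L(u_k)\le2$ and $u_k\to0$, so $G_1(x_k)\ge q\log k$ for large $k$.

Third, let $x_k:=(k!,k!^2)$ for $k\ge1$ and $\zeta:=(\frac12\log(1+\xi))^{1/2}$; note that $\log(1+|x_k|)\le2k^2$. For $u_k:=q\log k\,(2/k!,-1/k!^2)$ and $l\ge1$ we have $u_k\cdot x_l=y(2-y)q\log k$, where $y=l!/k!$. This is non-positive for $l>k$ and at most $(2q/k)\log k$ for $l<k$. Thus $\mathcal L(u_k)\le2+o(1)$ and $u_k\to0$, so again $G_1(x_k)\ge q\log k$ for large $k$.
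\end{proof}

\section{Standard LDPs for trajectories of random walks} \label{sec: standard}

In the following statement the rate function is not required to be tight.

\begin{theorem} \label{thm: standard}
Assume that $X_1$ is not concentrated on an affine hyperplane, and let $i\in\{1,2\}$. Each of the sequences $(Z_n)$ and $(\bar Z_n)$ satisfies a standard LDP in $(D[0,1],\rho_i')$ if and only if
\[
\DL=\{0\}\qquad\text{or}\qquad\cl\DL=\{u:u\cdot w\le1\}\ \text{ for some } w\in\R^d.
\]
The sequence $(Z_n)$ satisfies a standard LDP in $(C_0[0,1],\|\cdot\|_\infty)$ if and only if $\DL=\{0\}$ or $\DL=\R^d$.
\end{theorem}

For example, the standard LDP in $\rho_i'$ holds for exponential increments on the line and fails for two-sided exponential ones. Closed sets violating the upper bound were constructed earlier for Weibull and lognormal tails, at slower speeds, in~\cite{Bazhba, SuRhee}. We make a bad set closed by letting its pieces escape, which is in the spirit of these papers and of~\cite{Din}.

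\begin{proof}
\emph{Sufficiency.} If $\DL=\{0\}$, then $I_D\equiv0$, so the upper bound is trivial and Lemma~\ref{lem: local} gives the lower one. The case of $\DL=\R^d$ and the uniform metric is Mogulskii's theorem~\cite[Section~5.1]{DZ}. Let $\cl\DL=\{u:u\cdot w\le1\}$. By Theorems~\ref{thm: main} and~\ref{thm: moments}, it suffices to show that $\Phi_a$ is compact in $\rho_1'$. As it is the closure of $\mathcal P_a$, we need to find a convergent subsequence of any sequence $(h_m)\subset\mathcal P_a$.

For each $R>0$, the function $K$ is bounded by some $c_R$ on the compact set $\{|u|\le R,\ u\cdot w\le0\}\subset\intr\DL$. Hence $I(v)\ge R\dist(v,\R_+w)-c_R$. Project the slopes of $h_m$ on the ray $\R_+w$ to write $h_m=g_m+\varphi_mw$, where $|g_m'|=\dist(h_m',\R_+w)$ and $\varphi_m$ is a non-decreasing scalar polygon; put $\varphi_m:=0$ if $w=0$. Then $|g_m(t)-g_m(s)|\le(a+c_R|t-s|)/R$ for every $R$, so $(g_m)$ is equicontinuous. The values $h_m(1)$ lie in the bounded set $\{I\le a\}$, so the values $\varphi_m(1)$ are bounded.

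Parametrize the graph of $\varphi_m$ as $(\tau_m(s),\psi_m(s))$, where $\tau_m(s)+\psi_m(s)=s(1+\varphi_m(1))$ for $s\in[0,1]$. These functions are non-decreasing and uniformly Lipschitz. Along a subsequence, $(g_m,\tau_m,\psi_m)$ converges uniformly to some $(g,\tau,\psi)$, and $\tau+\psi$ is strictly increasing. Then $(\tau,g\circ\tau+\psi w)$ is a bijective parametrization of $\Gamma'h$, where $h(t):=g(t)+w\max\{\psi(s):\tau(s)=t\}$. Thus $\rho_1'(h_m,h)\to0$ along this subsequence.

\emph{Necessity.} Assume that the stated condition fails. Then there is a non-zero $u\in\DL$. Since $u\cdot X_1$ is not constant and $\E e^{u\cdot X_1-K(u)}=1$, we have $\P(I(X_1)>0)>0$. So $\E e^{-I(X_1)}\le e^{-2c}$ for some $c>0$. As $I_D(Z_n)=\frac1n\sum_{k\le n}I(X_k)$, this gives
\begin{equation} \label{eq: rough}
\P(I_D(Z_n)\le c)\le e^{-cn}.
\end{equation}
Choose $v_0$ with $I(v_0)<c/2$ and put $g(t):=v_0t$. For polygons $h_1$ and $h_2$, let $h_1*h_2$ be equal to $\frac12h_1(2t)$ for $t\le\frac12$ and to $\frac12(h_1(1)+h_2(2t-1))$ for $t\ge\frac12$. Then $I_D(h_1*h_2)=\frac12(I_D(h_1)+I_D(h_2))$, and $Z_{2n}=Z_n*Z_n'$ with an independent copy $Z_n'$ of $Z_n$.

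We first find polygons $h_j$ with bounded $I_D(h_j)$ such that $(g*h_j)$ has no convergent subsequence in $(\mathcal X,\ell)$. Put $I_\infty(v):=\sup_{u\in\DL}u\cdot v$, so that $I(v_0+jv)\le I(v_0)+jI_\infty(v)$.

If $0\notin\intr\DL$, there is a $v\ne0$ with $I_\infty(v)=0$. We take $h_j(t):=(v_0+jv)t$; then $\|g*h_j\|_\infty\to\infty$.

If $0\in\intr\DL$, we use that $\cl\DL=\bigcap_{|v|=1}\{u:u\cdot v\le I_\infty(v)\}$. By our assumption, there are unit vectors $v,v'$ at which $I_\infty$ is finite, and they can be taken distinct if $\ell=\rho_i'$. For $j\ge2$, put
\[
h_j(t):=v_0t+\chi(jt)v+\chi(jt-1)v',\qquad\text{where }\chi(x):=\min(\max(x,0),1).
\]
Then $I_D(h_j)\le I(v_0)+I_\infty(v)+I_\infty(v')$. No subsequence of $(g*h_j)$ is equicontinuous, which settles the uniform case. If a subsequence converged in $\rho_2'$ to some $h$, we would have $h(\frac12-)=\frac12v_0$, $h(\frac12)=\frac12(v_0+v+v')$ and $(\frac12,\frac12(v_0+v))\in\Gamma'h$. This is impossible, since $v\notin[0,v+v']$ for distinct unit vectors.

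Passing to a subsequence, assume that $I_D(h_j)\to b<\infty$. By lower semi-continuity, choose $\eps_j\in(0,1/j)$ such that $I_D>I_D(h_j)-1/j$ on the uniform $\eps_j$-ball around $h_j$. By Lemma~\ref{lem: local} and~\eqref{eq: rough}, there are $n_j\to\infty$ such that for $n=n_j$,
\[
\P\big(\|Z_n-g\|_\infty<1/j,\ I_D(Z_n)>c,\ \|Z_n'-h_j\|_\infty<\eps_j\big)>e^{-n(c/2+I_D(h_j))}.
\]
By inner regularity, this event contains a compact set of values of $(X_1,\ldots,X_{2n_j})$ obeying the same bound. Let $B_j$ be the corresponding compact set of values of $Z_{2n_j}$. It lies within distance $1/j$ of $g*h_j$. Put $a:=b/2+c/3$ and $B:=\bigcup_{j\ge j_0}B_j$. The set $B$ is closed, because $(g*h_j)$ has no convergent subsequence. On $B_j$ we have $I_D\ge(b+c)/2-o(1)$. Hence for large $j_0$,
\begin{equation} \label{eq: bad set}
B\cap\Phi_a=\varnothing\quad\text{and}\quad\limsup_{n\to\infty}\frac1n\log\P(Z_n\in B)\ge-\frac b2-\frac c4>-a.
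\end{equation}
By Lemma~\ref{lem: local}, no standard LDP holds. The same construction works for $\bar Z_n$, since $I_D(\bar Z_n)\ge I_D(Z_n)$ and $\rho_1'(\bar Z_n,Z_n)\le1/n$.
\end{proof}

\begin{remark}
The closed set $B$ in~\eqref{eq: bad set} has three further uses.
\begin{enumerate}
\item Under~\eqref{S}, it satisfies $\inf_BI_D>\lim_{\eps\to0+}\inf_{B^\eps}I_D$ for $\ell=\rho_1'$. The existence of such sets was left open in~\cite[Remark~2.2.d]{V}.
\item The function $F=\ell(\cdot,\Phi_a)/(\ell(\cdot,\Phi_a)+\ell(\cdot,B))$ is continuous, equals $1$ on $B$, and has $\mathcal J\ge a$ on $(0,\infty)$. So uniform continuity in Theorem~\ref{thm: main} cannot be replaced by continuity.
\item If $0\notin\intr\DL$, the Lipschitz mapping $F(h)=(\ell(h,\Phi_a),\|h\|_\infty)$ takes $B$ to a closed subset of $(0,\infty)\times\R$, where $\mathcal J\ge a$. So without the Cram\'er assumption, the LDP in Theorem~\ref{thm: main}.\ref{c} need not be standard even for $\mathcal Y=\R^2$.
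\end{enumerate}
\end{remark}

\section{Cram\'er's theorem for kernel-weighted sums and in the plane} \label{sec: weighted}

For a non-zero continuous function $f:[0,1]\to\R$, put
\[
W_n:=\frac1n\sum_{k=1}^nf\Big(\frac kn\Big)X_k,\qquad E_f(\lambda):=\int_0^1K(f(t)\lambda)dt,\qquad I_f:=E_f^*.
\]
The function $E_f$ is convex, and it is lower semi-continuous by Fatou's lemma.

\begin{theorem} \label{thm: weighted}
Let $X_1$ be any random vector in $\R^d$. The sequence $(W_n)$ satisfies the metric LDP in $\R^d$ with the rate function $I_f$ if and only if \eqref{S} holds or $f$ takes values of both signs. If $d=1$ or $0\in\intr\DL$, it satisfies the standard LDP.
\end{theorem}

\begin{theorem} \label{thm: plane}
Let $d=2$. The sequence $(S_n/n)$ satisfies the standard LDP with the rate function $I$ if and only if \eqref{S} holds. In particular, it does so if $\E|X_1|^p<\infty$ for some $p>0$.
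\end{theorem}

\begin{example} \label{ex: plane}
Here is a direct check that Cram\'er's upper bound can fail for a closed set in $\R^2$. Let $X_1=x_k:=(k!,k!^2)$ with probability $k^{-2}$ for $k\ge2$, and let $X_1=0$ with the remaining probability $2-\pi^2/6>e^{-2}$. The set
\[
B:=\{x_k/n:\ n\ge1,\ k\ge e^{5n}\}
\]
is closed, since its bounded subsets are finite. For $u_k:=2\log k\,(2/k!,-1/k!^2)$ we have $u_k\cdot x_k=2\log k$, and $u_k\cdot x_l\le(4/k)\log k$ for $l\ne k$. Hence $\mathcal L(u_k)\le1+k^{4/k}<e$ for $k\ge e^5$, and $I(x_k/n)\ge\frac2n\log k-1\ge9$ on $B$. However,
\[
\P(S_n/n\in B)\ge\P(X_1=0)^{n-1}\sum_{k\ge e^{5n}}k^{-2}\ge e^{-7n}.
\]
\end{example}

\begin{remark}
Theorem~\ref{thm: plane} does not extend to general kernels. Let $f(t)=t$ and $X_1=(\beta,\xi)$, where $\beta$ is uniform on $\{0,1\}$, and $\xi\ge0$ is independent of $\beta$ and has no exponential moments. Then \eqref{S} holds by Theorem~\ref{thm: moments}. Choose $n_j\to\infty$ with $\P(\xi\ge jn_j)\ge e^{-n_j}$. The set $B:=\bigcup_j\{\frac12+\frac1{2n_j}\}\times[j,\infty)$ is closed and $I_f=\infty$ on it, while $\P(W_{n_j}\in B)\ge(2e)^{-n_j}$.
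\end{remark}

Both proofs use the following consequence of uniform integrability:
\begin{equation} \label{eq: UI}
\text{if } u_j\to0 \text{ and } \sup\nolimits_jK(2u_j)<\infty,\text{ then } K(u_j)\to0.
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: weighted}.}]
Multiplying $f$ by a constant, assume that $\max f=\max|f|=1$.

\emph{The lower bound.} Define $E_f^M$ as $E_f$, with $K$ replaced by the function $K^M$ from the proof of Lemma~\ref{lem: local}. Conditionally on $\max_{k\le n}|X_k|\le M$, the functions $\frac1n\log\E e^{n\lambda\cdot W_n}$ converge to $E_f^M(\lambda)-K^M(0)$. This limit is finite and differentiable on $\R^d$, so by the G\"artner--Ellis theorem~\cite[Theorem~2.3.6]{DZ} the conditional laws satisfy the LDP with its transform as the rate function. Hence $\liminf\frac1n\log\P(W_n\in A)\ge-\inf_A(E_f^M)^*$ for every open $A$. It remains to apply~\eqref{eq: truncation}.

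\emph{The upper bound.} We check~\eqref{eq: FW general}. Fix $a,\eps>0$ and $\theta\in(0,1)$. Put $R:=a/\eps$ and $c:=\max_{|u|\le R}(-K(u))$. If $\dist(W_n,\{I_f\le a\})\ge\eps$, then by~\eqref{eq: infconv},
\begin{equation} \label{eq: witness}
\lambda\cdot W_n-E_f(\lambda)\ge a
\end{equation}
for some $\lambda$ with $|\lambda|\le R$. There is a constant $C$ such that
\begin{equation} \label{eq: pointwise}
K(\theta f(t)\lambda)\le C(E_f(\lambda)+c),\qquad |\lambda|\le R,\ t\in[0,1].
\end{equation}
Indeed, if $f(t)\ge0$, then by convexity $K(\theta f(t)\lambda)\le K(f(s)\lambda)+c$ for all $s$ with $f(s)\ge\theta$. Integrate over the set of such $s$, which has positive measure, and use that $K(f(s)\lambda)+c\ge0$ for all $s$. If $f(t)<0$, use the set $\{f\le\theta\min f\}$ instead.

For $|\lambda|\le R$ with large finite $E_f(\lambda)$, put $\lambda':=(a+1)\lambda/E_f(\lambda)$. By convexity and~\eqref{eq: pointwise}, $K(2f(t)\lambda')$ is bounded above uniformly in $t$ and $\lambda$. By~\eqref{eq: UI}, there is an $r\ge a+1$ such that $E_f(\lambda')\le1$ whenever $E_f(\lambda)>r$. If such a $\lambda$ satisfies~\eqref{eq: witness}, then $\lambda'\cdot W_n\ge a+1$, so $\lambda'$ satisfies~\eqref{eq: witness} too. We may therefore restrict $\lambda$ in~\eqref{eq: witness} to the compact set $Q:=\{|\lambda|\le R,\ E_f(\lambda)\le r\}$.

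By~\eqref{eq: pointwise}, the vectors $\theta f(t)\lambda$ with $\lambda\in Q$ lie in a single set $\mathcal D_{r'}$. Under~\eqref{S} this gives
\begin{equation} \label{eq: envelope}
\E\max_{t\in[0,1],\,\lambda\in Q}e^{\theta^2f(t)\lambda\cdot X_1}<\infty.
\end{equation}
If $f$ takes both signs, then $Q$ lies in the subspace of those $\lambda$ for which $K(s\lambda)<\infty$ for all small $|s|$. The orthogonal projection of $X_1$ on this subspace satisfies the Cram\'er assumption, and hence~\eqref{S}. So~\eqref{eq: envelope} holds in this case as well.

For $\mu\in Q$ and $\delta>0$, put
\[
K_\delta(t):=\log\E\max_{\lambda\in Q,\,|\lambda-\mu|\le\delta}e^{\theta^2f(t)\lambda\cdot X_1}.
\]
By~\eqref{eq: envelope} and dominated convergence, $K_\delta$ is continuous, and as $\delta\to0$ it decreases to $K(\theta^2f(t)\mu)\le\theta^2K(f(t)\mu)$. Given $\eta>0$, choose $\delta$ such that $\int_0^1K_\delta\,dt\le\theta^2E_f(\mu)+\eta$, and $E_f\ge E_f(\mu)-\eta$ on the $\delta$-ball around $\mu$. By Markov's inequality, the probability that~\eqref{eq: witness} holds for some $\lambda\in Q$ in this ball is at most
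\[
\exp\Big(\sum_{k=1}^nK_\delta(k/n)-n\theta^2(a+E_f(\mu)-\eta)\Big)\le e^{-n(\theta^2a-2\eta)+o(n)}.
\]
Cover $Q$ by finitely many such balls, and then let $\eta\to0$ and $\theta\to1$.

\emph{Necessity.} Let $f\ge0$ and assume the metric LDP. We have $E_f\le r$ on $\mathcal D_r$, so $G_r\le I_f+r$. Then~\eqref{eq: FW general} with $\eps=1$ gives $\P(G_r(W_n)>a+2r)\le e^{-an+o(n)}$. Fix $\theta\in(0,1)$ and $M$ with $\P(|X_1|\le M)\ge\frac12$. For large $n$, pick $k$ with $f(k/n)\ge\theta$. If all the other increments have norm at most $M$, then $\theta G_r(X_k)\le n(G_r(W_n)+rM)$. Hence
\[
\P\big(\theta G_r(X_1)>n(a+2r+rM)\big)\le2^ne^{-an+o(n)}.
\]
Letting $a\to\infty$ and $\theta\to1$ gives~\eqref{S}.

Lastly, if $d=1$ or $0\in\intr\DL$, then \eqref{S} holds by Theorem~\ref{thm: moments}. The sub-level sets of $I_f$ are intervals in the first case and compact in the second, so the LDP is standard.
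\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: plane}.}]
In view of Theorem~\ref{thm: weighted} with $f\equiv1$, we only need to show that the metric LDP implies the standard one. Let $B$ be a closed subset of the closed convex hull of the support of $X_1$; this hull contains $S_n/n$ a.s. Let $0<a<b<\inf_BI$. By~\eqref{eq: FW general}, it suffices to prove that $\dist(B,\{I\le a\})>0$.

Suppose that $x_j\in B$, $I(y_j)\le a$ and $x_j-y_j\to0$. Then $|y_j|\to\infty$, because the two sets are closed and disjoint. Choose $u_j\in\DL$ with $u_j\cdot x_j-K(u_j)>b$. Since $u_j\cdot y_j-K(u_j)\le a$, we have $|u_j|\to\infty$. Passing to a subsequence, assume that $y_j/|y_j|\to v$ and $w_j:=u_j/|u_j|\to w$. Each $u\in\DL$ satisfies $u\cdot y_j\le a+K(u)$, hence $u\cdot v\le0$. Thus $I(x+tv)$ is non-increasing in $t$ for every $x$.

We claim that $|K(u_j)|\le C|u_j|$ for some $C$. The lower bound follows from $K(u)\ge u\cdot y_1-a$. If $K(u_j)/|u_j|\to\infty$ along a subsequence, then $u_j':=bu_j/K(u_j)\to0$, and eventually $K(2u_j')\le2b$ by convexity. By~\eqref{eq: UI},
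\[
a\ge u_j'\cdot y_j-K(u_j')=u_j'\cdot x_j+o(1)\ge b+o(1),
\]
which is a contradiction. This proves the claim.

Dividing $u_j\cdot y_i\le a+K(u_j)$ by $|u_j|$ and letting $j\to\infty$, we get $w\cdot y_i\le C$ for all $i$. So $w\cdot x_j$ is bounded above. We also have $w_j\cdot x_j\ge-C$. Dividing by $|x_j|$ gives $w\cdot v\ge0$, and since $w_j\cdot v\le0$, we conclude that $w\cdot v=0$. As $d=2$, the vectors $w,v$ form an orthonormal basis. For large $j$,
\[
-C\le w_j\cdot x_j=(w_j\cdot w)(w\cdot x_j)+(w_j\cdot v)(v\cdot x_j)\le(w_j\cdot w)(w\cdot x_j).
\]
Hence $s_j:=w\cdot x_j$ is bounded, and we may assume that $s_j\to s_\infty$.

Let $J$ be the rate function of $w\cdot X_1$, and let the interval $H$ be the closed convex hull of its support, so that $s_j\in H$. Recall that $J$ is finite in the interior of $H$, equals $-\log\P(w\cdot X_1=s)$ at an endpoint $s$, and is continuous as a function from $H$ to $[0,\infty]$. The convex function $\tilde J(s):=\inf_tI(sw+tv)$ has the transform $\lambda\mapsto K(\lambda w)$. Hence $\cl\tilde J=J$, and $\tilde J=J$ in the interior of $H$. At an endpoint $s$ with $J(s)<\infty$, apply~\eqref{eq: barycentre} to the single set $\{x:w\cdot x=s,\ |x|\le M\}$ and let $M\to\infty$ to get $\tilde J(s)\le J(s)$. Thus $\tilde J=J$ on $H$.

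Since $J(w\cdot y_j)\le a$, we have $J(s_\infty)\le a$. By continuity, all but finitely many $s_j$ lie in an interval $[\alpha,\beta]\subset H$ with $\tilde J(\alpha)<b$ and $\tilde J(\beta)<b$. Then $I(\alpha w+tv)<b$ and $I(\beta w+tv)<b$ for all large $t$. As $v\cdot x_j\to\infty$, convexity gives $I(x_j)<b$ for large $j$. This contradicts $x_j\in B$.
\end{proof}

\end{document}
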